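\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
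\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tb}{\tilde{\beta}}

\title{Terminal orders on arithmetic surfaces via Kummer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Ingalls showed that terminal orders of prime degree $p>5$ on arithmetic surfaces are locally triangular matrix algebras over symbols, and so have global dimension two. We give a short proof starting from the definition of terminal. It needs neither the classification of terminal Brauer classes nor any analysis of Hirzebruch-Jung singularities. The main point is that a Kummer cover attached to the Brauer class is a commutative terminal singularity, and hence is regular. The proof works for all odd primes and for all residue fields allowed in the original statement. For infinite residue fields, it shows that the explicit description needs one correction.
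\end{abstract}

\maketitle

\section{Introduction}

A terminal point of a surface is regular, for the simple reason that the canonical divisor of a minimal resolution is nef. Chan and Ingalls found noncommutative versions of this fact, first for orders on surfaces over an algebraically closed field \cite{CI05}, and later for orders on arithmetic surfaces \cite{CI24}. We give a short proof of their arithmetic theorem, whose main step is a reduction to the commutative fact.

To state the result, fix an odd prime $p$ and an excellent normal Hensel local domain $(R,\fm)$ of dimension two, with fraction field $K$ and residue field $\kappa$. We assume that $\Br\kappa=0$ and that $\kappa$ contains a primitive $p$-th root of unity, which we lift to $\zeta\in R$. Let $\tR$ be the strict henselisation of $R$, let $\tK$ be its fraction field, and put $G=\Gal(\tK/K)$. The \emph{symbols} we need are
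$$(a,b)_\zeta=\frac{R\langle x,y\rangle}{(x^p-a,\ y^p-b,\ yx-\zeta xy)}\qquad\text{and}\qquad (S,a)=\frac{S[t;\sigma]}{(t^p-a)},$$
where $a,b\in R$ and $\sigma$ is an automorphism of order $p$ of a commutative ring $S$ with fixed ring $R$. If $z$ is a normal element of a ring $\Delta$, that is $z\Delta=\Delta z$, then $\Delta_d(z)\subseteq M_d(\Delta)$ denotes the ring of matrices which are upper triangular modulo $z$.

The proof in \cite{CI24}, the only one we know of, rests on the classification of terminal Brauer classes in \cite{CI21}, where $\kappa$ is finite and $p>5$. By that classification, $R$ is either regular or a Hirzebruch-Jung singularity. In the singular case, Chan and Ingalls build a regular cyclic cover by computing generators of reflexive ideals on the minimal resolution. They show that the resulting symbol lies in a division ring, and match its ramification with that of the given class using the fan calculus of \cite{CI21}. They conclude with a uniqueness theorem, for which they develop the theory of normal orders over non-complete discrete valuation rings.

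Call $R$ a \emph{twisted $A_{p-1}$ singularity} if $\tR$ is the quotient of a regular local ring by $\mu_p$ acting with weights $(1,-1)$, and $G$ acts non-trivially on $\Cl\tR$.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a terminal $R$-order whose Brauer class $\beta$ satisfies $p\beta=0$.
\begin{enumerate}
\item $\Lambda$ has global dimension two.
\item Suppose either that $\kappa$ is finite, or that the index of $\beta$ divides $p$ and $R$ is not a twisted $A_{p-1}$ singularity. Then $\Lambda\simeq M_n(\Delta_d(z))$ for some $n,d$, where $\Delta$ and $z$ are as in one of the following cases. In (a)--(c), $R$ is regular with regular parameters $u,v$, and $\xi$ is a primitive $p$-th root of unity. In (b) and (d), $a\in R^\times$ is not a $p$-th power.
\begin{enumerate}
\item $\Delta=R$ and $z=v$.
\item $\Delta=(u,a)_\xi$ and $z$ is $v$ or $x$.
\item $\Delta=(u,v)_\xi$ and $z=y$.
\item $\Delta=(S,a)$, where $S$ is regular local with residue field $\kappa$, and has regular parameters $w,z$ which are eigenvectors of $\sigma$ with eigenvalues $\neq1$.
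\end{enumerate}
\item If the index of $\beta$ divides $p$, then the description in (2) always holds after an \'etale extension of $R$ of degree at most two.
\end{enumerate}
\end{theorem}

Taking $\Lambda$ of degree $p>5$ gives \cite[Theorem~1.1]{CI24}, with one correction. That theorem is stated for every $\kappa$ as above, and does not exclude twisted singularities from the explicit description. The Appendix shows that they must be excluded when $\kappa$ is infinite. The assertion about global dimension is unaffected, and so is the case of finite $\kappa$. The further results of \cite{CI24} on toral classes of composite order are not treated here.

The proof has three parts. In Section~\ref{sec:orders} we show that $\Lambda$ has the required form once $\beta$ is represented by a suitable local order whose radical is generated by two normal elements. In Section~\ref{sec:nonsplit} we find this order when $\tK$ does not split $\beta$, by showing directly that $R$ is regular. In Section~\ref{sec:split}, where $\tK$ splits $\beta$, we view $\beta$ as a $1$-cocycle with values in a finite class group. Its values define a Kummer cover which ramifies wherever $\beta$ does. The Hurwitz formula then says that the cover is terminal, so it is regular. Section~\ref{sec:twisted} supplies a descent argument which is needed only for infinite $\kappa$.

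Several ingredients are borrowed. The model orders, and the computation of their global dimension, come from \cite{CI05,CI24}. Comparing orders through freeness of reflexive modules goes back at least to Ramras \cite{Ram}, and cancellation of secondary ramification to Artin and Mumford \cite{AM}. The cocycle is a variant of one in the Chase-Harrison-Rosenberg sequence \cite{CHR}; Galois cohomology of divisors is also used in \cite[\S4]{CI21}. The covering argument is modelled on Reid's use of index one covers (see \cite[\S5.2]{KM}). A related comparison between toric orders and commutative toric singularities appears in \cite[\S4]{CI26}.

\section{Structure result for almost maximal orders}\label{sec:orders}

In this section, we recall normal orders and reduce the theorem to finding a good representative of the Brauer class. No hypothesis on $\kappa$ is needed here. An \emph{$R$-order} is a finite torsion-free $R$-algebra $\Lambda$ such that $K\Lambda$ is central simple over $K$. Modules are finitely generated, and reflexive means reflexive over $R$.

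\begin{definition}[\cite{CI05,CI24}]
An order $\Lambda$ is \emph{normal} if it is reflexive and, for each height one prime $\fp$, the radical of $\Lambda_\fp$ is principal on both sides. Its \emph{localised Brauer class} $(\beta,g_\fp)$ consists of the class $\beta\in\Br K$ of $K\Lambda$ and the numbers $g_\fp$ of simple factors of $\Lambda_\fp/\rad\Lambda_\fp$.
\end{definition}

The radical of such a $\Lambda_\fp$ is projective, so $\Lambda_\fp$ is hereditary. We use the classical description of hereditary orders \cite[\S39, especially Theorem~39.14]{Rei}. Let $\Omega$ be the valuation ring of a central division algebra over a complete discretely valued field, and let $z$ be a uniformiser of $\Omega$. Let $\Gamma\subseteq M_N(\Omega)$ be a hereditary order with radical $J$, such that $\Gamma/J$ has $d$ simple factors. Then the lattices $L_i=J^i\Omega^N$ satisfy $L_d=L_0z$, and $\Gamma$ consists of all matrices preserving $L_0,\ldots,L_d$. In particular, $\Lambda_\fp$ is maximal if $g_\fp=1$.

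\begin{assumption}\label{ass}
Let $\Delta$ be a reflexive $R$-order with normal elements $w,z$ such that
\begin{enumerate}
\item each of $w,z$ has a power which is a non-zero element of $\fm$, and
\item $\Delta/(w,z)$ is a field.
\end{enumerate}
We write $\bar\Delta=\Delta/z\Delta$ and $\fq=R\cap z\Delta$.
\end{assumption}

\begin{lemma}\label{lem:free}
Under Assumption~\ref{ass}, $\bar\Delta$ is a left and right principal ideal domain and $\fq$ is a height one prime. Every reflexive right $\Delta$-module is free, and $K\Delta$ is a division ring.
\end{lemma}

\begin{proof}
The ring $\Delta$ is local with radical $(w,z)$. By Krull's intersection theorem, every non-zero element of $\bar\Delta$ is a unit times a power of $w$. If $P$ is a non-zero reflexive module, then $P$ and $Pz$ have depth two over $R$, so $P/Pz$ has no non-zero submodule of finite length. Taking $P=\Delta$ shows that $w$ is not nilpotent in $\bar\Delta$ and that $\fq\neq\fm$. Hence $\bar\Delta$ is a domain whose non-zero one-sided ideals are the $w^i\bar\Delta$, and the non-zero prime $\fq$ has height one.

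Each $\bar\Delta/w^i\bar\Delta$ has finite length, so $P/Pz$ is torsion-free over $\bar\Delta$, and hence free. Lifting a basis gives a surjection $\Delta^N\to P$ which is bijective modulo $z$. As $z$ acts injectively on $P$, the kernel $Q$ satisfies $Q=Qz$, so $Q=0$ by Nakayama's lemma. Finally, a simple $K\Delta$-module contains a reflexive $\Delta$-lattice and is therefore free. Thus $K\Delta$ is a division ring.
\end{proof}

\begin{theorem}\label{thm:orders}
Under Assumption~\ref{ass}, let $\Lambda$ be a normal order with the same Brauer class as $\Delta$, and with $g_\fp=1$ for all $\fp\neq\fq$. Then $\Lambda\simeq M_n(\Delta_d(z))$ for $d=g_\fq$ and some $n$, and $\Lambda$ has global dimension two.
\end{theorem}

\begin{proof}
Write $K\Lambda=\End_{K\Delta}V$ and choose a full $R$-lattice $P_0\subset V$. The reflexive hull of $\Lambda P_0\Delta$ is free over $\Delta$, so we obtain an inclusion of orders $\Lambda\subseteq M_N(\Delta)$. It is an equality at each height one prime $\fp\neq\fq$, because $\Lambda_\fp$ is maximal. By reflexivity,
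$$\Lambda=M_N(\Delta)\cap\Lambda_\fq .$$

Let $\Omega$ be the completion of $\Delta_\fq$. A power of $z$ lies in $\fq$, and $\Omega/z\Omega$ is the division ring of fractions $\bar D$ of $\bar\Delta$. So every non-zero element of $\Omega$ is a unit times a power of $z$, and $\Omega$ is the valuation ring of a division algebra. The description above therefore applies to the completion $\Gamma$ of $\Lambda_\fq$. A generator of $J$ carries $L_i$ onto $L_{i+1}$ for all $i$, so the quotients $L_i/L_{i+1}$ have a common dimension $n$ over $\bar D$. Thus $\Lambda$ consists of the matrices in $M_N(\Delta)$ which preserve a flag in $\bar D^N$ with $d$ steps of dimension $n$.

Intersect this flag with $\bar\Delta^N$. The successive quotients are torsion-free, hence free, so $\bar\Delta^N$ has a basis adapted to the flag. Lift it to a basis of $\Delta^N$. In this basis, $\Lambda$ is the ring of matrices which are block upper triangular modulo $z$, with blocks of size $n$. Reordering the basis gives $M_n(\Delta_d(z))$.

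For the global dimension we argue as in \cite[\S2]{CI24}. Let $T\in\Delta_d(z)$ have ones on the superdiagonal, $z$ in the bottom left corner and zeros elsewhere. It is a normal non-zero-divisor in the radical, and the quotient by it is $\bar\Delta^{\,d}$, which has global dimension one. By \cite[Theorem~7.3.7]{MR}, the global dimension of $\Delta_d(z)$ is one greater.
\end{proof}

\section{Terminal localised Brauer classes}\label{sec:terminal}

In this section, we recall the definition of terminal and list the standard facts about surfaces and Brauer groups that we use. Facts (D1)--(D4) hold for every excellent normal Hensel local domain of dimension two, and so also for $\tR$ and its finite normal covers.

A \emph{divisor over $R$} is a prime divisor $E$ on a resolution $Y\to\Spec R$, identified with its valuation. It is either exceptional or the strict transform of a curve in $\Spec R$. Let $B=\sum b_CC$ be an effective $\bQ$-divisor on $\Spec R$, with strict transform $B'$. The \emph{log discrepancies} $\lambda_B(E)$ of the exceptional divisors are defined by requiring that $K_Y+B_Y$ have degree zero on every exceptional curve, where
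$$B_Y=B'+\sum_E(1-\lambda_B(E))E .$$

\begin{itemize}
\item[(D1)] On the minimal resolution, $K_Y$ is nef. If $K_Y+\Theta$ is nef and the non-exceptional part of $\Theta$ is at most $B'$, then $\Theta\leq B_Y$. This is the negativity lemma; see \cite[\S\S2.2, 10.1]{Kol}.
\item[(D2)] If $R$ is regular, the exceptional curve of the blowup of $\fm$ has $\lambda_B=2-\mult B$. Together with (D1) for $\Theta=0$, this shows: if $\lambda_B(E)>1$ for all exceptional $E$, then $R$ is regular and $\mult B<1$.
\item[(D3)] If $\lambda_B(E)>0$ for all exceptional $E$, then $H^1(Y,\cO_Y)=0$ \cite[Proposition~2.28]{Kol}. Consequently $\Cl R$ is finite \cite[Proposition~17.1]{Lip}, and each exceptional curve $E$ is an integral conic over the field $H^0(E,\cO_E)$ \cite[Lemma~10.6]{Kol}. With degrees taken over that field, $(K_Y+E).E=-2$.
\item[(D4)] (Hurwitz formula \cite[2.41--2.43]{Kol}.) Let $S$ be $\tR$, or the integral closure of $R$ in a Galois extension of degree invertible in $R$. Write $e(\,\cdot/\cdot\,)$ for ramification indices, and let $B_S$ have coefficient $1-e(C'/C)(1-b_C)$ along a curve $C'$ over $C$. Every exceptional divisor $F$ over $S$ restricts to an exceptional divisor $E$ over $R$, and
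$$\lambda_{B_S}(F)=e(F/E)\,\lambda_B(E).$$
\end{itemize}

A class $\beta\in\Br K$ killed by $p$ has a residue $\partial_E\beta\in H^1(\kappa(E),\bZ/p)$ along each divisor $E$ over $R$. We write $e_E\in\{1,p\}$ for its order.

\begin{definition}[{\cite[\S3]{CI21}}]\label{def:terminal}
A normal order with localised Brauer class $(\beta,g_C)$ is \emph{terminal} if
$$e_E\,\lambda_B(E)>1\ \text{ for all exceptional }E,\quad\text{where } B=\sum_C\Big(1-\frac1{e_Cg_C}\Big)C .$$
\end{definition}

In the language of \cite{CI21}, this says that the b-discrepancies $\lambda_B(E)-1/e_E$ are positive. Note that the non-zero coefficients of $B$ are at least $1/2$.

Using $\zeta$, we identify $H^1(\kappa(E),\bZ/p)$ with $\kappa(E)^\times/\kappa(E)^{\times p}$. The order of vanishing of $\partial_E\beta$ at a closed point $q\in E$ is then an element of $\bZ/p$, called the \emph{secondary ramification}. We need the following facts for $p$-torsion classes and a resolution $Y$.

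\begin{itemize}
\item[(B1)] At each closed point $q\in Y$, the secondary ramifications along the prime divisors through $q$ sum to zero \cite{AM}, \cite[\S1]{Kato}.
\item[(B2)] $\Br Y$ injects into $\Br K$, and contains every class with no residues on $Y$. Also $H^2(G,\tR^\times)=\Br R=\Br\kappa$. See \cite[Chapter~3]{CTS}.
\item[(B3)] If $Y$ is a resolution of $\Spec\tR$, then $\Br Y$ has no $p$-torsion \cite[Corollary~1.10]{CTOP}.
\end{itemize}

From now on, $\Lambda$ is a terminal order with localised Brauer class $(\beta,g_C)$, and $p\beta=0$. We write $\tb$ and $\tilde B$ for the pullbacks of $\beta$ and $B$ to $\tR$. By (D4), all log discrepancies of $\tilde B$ exceed $1/p$, so (D3) applies to $\tR$.

\section{Terminal orders, geometrically non-split case}\label{sec:nonsplit}

In this section, we suppose that $\tb\neq0$. Let $Y$ be the minimal resolution of $\Spec\tR$, and let $\Sigma$ be the sum of the prime divisors on $Y$ along which $\tb$ ramifies. By (B2) and (B3), $\Sigma\neq0$.

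\begin{lemma}\label{lem:secondary}
A non-exceptional component of $\Sigma$ has non-zero secondary ramification at its closed point. An exceptional component has non-zero secondary ramification at two or more points. Each of these points lies on another component of $\Sigma$.
\end{lemma}

\begin{proof}
The residue field of $\tR$ is separably closed, so its finite extensions are purely inseparable, of degree prime to $p$. The normalisation of a non-exceptional curve is the spectrum of a strictly henselian discrete valuation ring. Its units are $p$-th powers, which proves the first claim.

An exceptional curve is an integral conic, so it becomes $\bP^1$ after a purely inseparable extension of scalars and passage to the reduced scheme. These operations preserve the underlying space, preserve the property of not being a $p$-th power, and change orders of vanishing by factors prime to $p$. On $\bP^1$ over a separably closed field, a function which is not a $p$-th power has order prime to $p$ at two or more points. This proves the second claim, and the third follows from (B1).
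\end{proof}

\begin{proposition}\label{prop:nonsplit}
If $\tb\neq0$, then $\Lambda$ is as in case (c) of Theorem~\ref{thm:main}, and has global dimension two.
\end{proposition}

\begin{proof}
Suppose first that $R$ is singular. If $\Sigma$ has an exceptional component, put $\Sigma^+=\Sigma$. Otherwise two components of $\Sigma$ meet at a closed point, and we let $\Sigma^+$ be $\Sigma$ plus an exceptional curve through that point. Either way $\Sigma^+$ has exceptional components, and by Lemma~\ref{lem:secondary} each such component $E$ satisfies
$$(K_Y+\Sigma^+).E=-2+(\Sigma^+-E).E\geq0 .$$
Since $K_Y$ is nef, it follows that $K_Y+\Sigma^+$ is nef, and hence so is $K_Y+(1-\frac1p)\Sigma^+$. By (D1), these components have $\lambda_{\tilde B}(E)\leq1/p$. This is a contradiction, so $R$ is regular and $Y=\Spec\tR$.

By Lemma~\ref{lem:secondary}, $\Sigma$ has two distinct components $C_1,C_2$. Their coefficients in $\tilde B$ have the form $b_i=1-1/(pg_i)$. By (D2),
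$$\mult\tilde B<2-\tfrac1p .$$
Since $b_1+b_2+\frac12>2-\frac1p$, the support of $\tilde B$ is exactly $C_1\cup C_2$, and both curves are regular. The inequality now reads $1/g_1+1/g_2>1$, so we may assume that $g_1=1$. If the curves were tangent, a second blowup would give a divisor with log discrepancy
$$3-2(b_1+b_2)\leq\tfrac4p-1\leq\tfrac1p .$$
Hence they are transverse.

By (B1), their secondary ramifications are $s$ and $-s$ for some non-zero $s\in\bZ/p$. These differ because $p$ is odd, so $G$ cannot interchange $C_1$ and $C_2$. The two curves are therefore cut out by regular parameters $u,v$ of $R$. After multiplying $u$ and $v$ by units, the residues of $\beta$ along $u=0$ and $v=0$ are $v^s$ and $u^{-s}$. For a suitable primitive $p$-th root of unity $\xi$, these are also the residues of $\Delta=(u,v)_\xi$. Neither class has other residues on $\Spec R$, and $\Br R=0$, so $\Delta$ represents $\beta$ by (B2).

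Finally, $\Delta$ is free over $R$ and $\Delta/(x,y)=\kappa$. So Theorem~\ref{thm:orders} applies with $w=x$ and $z=y$.
\end{proof}

\section{Terminal orders, geometrically split case}\label{sec:split}

In this section, we suppose that $\tb=0$, so that $\beta\in H^2(G,\tK^\times)$. This covers $\beta=0$ and all cases with singular centre.

We first convert $\beta$ into a $1$-cocycle. Consider the exact sequence of $G$-modules
\begin{equation}\label{eq:class}
0\to\cP\to\cD\to\cC\to0,\qquad \cP=\tK^\times/\tR^\times,\quad \cD=\bigoplus_{\tilde C}\tfrac1{e_C}\bZ\,\tilde C .
\end{equation}
Here $\tilde C$ runs over the curves in $\Spec\tR$, and $C$ is its image in $\Spec R$. The group $\cC$ is finite by (D3). Let $A$ be its $p$-primary part.

Let $\nu$ be the valuation of a divisor over $\tR$, let $G_\nu$ be its stabiliser, and let $E$ be its restriction to $K$. Since $\cC$ is finite, $\nu\colon\cP\to\bZ$ extends uniquely to a map $\cD\to\bQ$, and so induces $\nu\colon\cC\to\bQ/\bZ$. The extension $\tK/K$ is unramified at $E$. Hence, by the definition of the residue, $\partial_E\beta$ is the image of $\beta$ under
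$$H^2(G,\tK^\times)\xrightarrow{\ \nu\ }H^2(G_\nu,\bZ)=\Hom(G_\nu,\bQ/\bZ)\subseteq H^1(\kappa(E),\bQ/\bZ).$$

\begin{lemma}\label{lem:cocycle}
The image of $\beta$ in $H^2(G,\cP)$ is the coboundary of a class $\chi\in H^1(G,A)$ with $p\chi=0$. For $\nu$ and $E$ as above, $\partial_E\beta=\nu\circ\chi|_{G_\nu}$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $H^1(G,\cD)=0$, and the image of $\beta$ in $H^2(G,\cD)$ has components $e_C\,\partial_C\beta=0$. So the image of $\beta$ in $H^2(G,\cP)$ comes from a unique $\chi\in H^1(G,\cC)$. Uniqueness gives $p\chi=0$, whence $\chi\in H^1(G,A)$. The formula holds because $\nu$ maps \eqref{eq:class} to the sequence $0\to\bZ\to\bQ\to\bQ/\bZ\to0$, equivariantly for $G_\nu$.
\end{proof}

Now let $M\leq A$ be a subgroup, of exponent $m$. If $D\in\cD$ has class in $M$, write $mD=\dv f$ and put $\theta_D=f^{1/m}$. Units of $\tR$ are $m$-th powers, so $[D]\mapsto f$ embeds $M$ in $\tK^\times/\tK^{\times m}$. By Kummer theory,
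$$L_M=\bigoplus_{[D]\in M}\tK\theta_D$$
is an abelian field extension of $\tK$ of degree $|M|$, in which $\nu$ has ramification index $|\nu(M)|$. Let $S_M$ be the integral closure of $\tR$ in $L_M$. It is an $M$-graded local ring whose degree zero part is $\tR$. If $h\theta_D$ is a unit, with $h\in\tK$, then $D=-\dv h$. So the components of non-zero degree lie in the maximal ideal $\fn$, and $S_M$ has the same residue field as $\tR$.

The next result is the heart of the proof.

\begin{theorem}\label{thm:cover}
Suppose that $M$ is $G$-stable and that $\chi$ is represented by a cocycle with values in $M$.
\begin{enumerate}
\item $S_M$ is regular, and has ramification index $e_C$ over each curve $C$. The reduced preimage of the union of the curves with $g_C>1$ is either empty or a regular curve.
\item $M$ is generated by the degrees occurring in $\fn/\fn^2$. There are at most two of these, and $G$ permutes them.
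\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a divisor over $S_M$, restricting to $\nu$ on $\tK$ and to $E$ on $K$. By Lemma~\ref{lem:cocycle}, $e_E$ divides $|\nu(M)|=e(F/E)$. If $E$ is a curve $C$ in $\Spec R$, then $\nu(\cD)=\frac1{e_C}\bZ$, so equality holds. The divisor $B_{S_M}$ of (D4) therefore has coefficient $1-1/g_C$ along each curve over $C$. For exceptional $F$, we get
$$\lambda_{B_{S_M}}(F)=e(F/E)\,\lambda_B(E)\geq e_E\,\lambda_B(E)>1 .$$
By (D2), $S_M$ is regular and $\mult B_{S_M}<1$. The non-zero coefficients of $B_{S_M}$ are at least $1/2$, so (1) follows.

Choose two homogeneous generators of $\fn$. By Nakayama's lemma they generate $S_M$ as an $\tR$-algebra, so their degrees generate $M$. Each $\rho\in G$ extends to an automorphism of $S_M$ which carries degree $c$ to degree $\rho c$. This proves (2).
\end{proof}

\begin{corollary}\label{cor:M}
There is a $G$-stable subgroup $M\simeq(\bZ/p)^r$ of $A$ with the following properties.
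\begin{enumerate}
\item The kernel $H$ of the action of $G$ on $M$ has index at most two.
\item $\chi$ is represented by a cocycle with values in $M$, whose restriction to $H$ is a surjective homomorphism $H\to M$.
\item If $\kappa$ is finite, then $H=G$ and $r\leq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cover} applied to $A$, the kernel $G_1$ of the action on $A$ has index at most two. As $p$ is odd, restriction
$$H^1(G,N)\to\Hom(G_1,N)^G$$
is bijective for every $G$-stable $N\leq A$. Put $M=\chi(G_1)$. It is $G$-stable and killed by $p$, and $\chi$ comes from $H^1(G,M)$. Since $H\supseteq G_1$, this proves (1) and (2). If $\kappa$ is finite, then $G$ is procyclic. In that case $M$ is cyclic, and $G$ acts trivially on it because $\chi|_{G_1}$ is equivariant.
\end{proof}

We fix this $M$ and this cocycle, and read off the symbol.

\begin{lemma}\label{lem:symbol}
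Suppose that $H=G$. Then $\beta=\sum_{i=1}^r(f_i,a_i)_\zeta$ in $\Br K$, where the $a_i\in R^\times$ are independent in $\kappa^\times/\kappa^{\times p}$, and the $f_i\in K^\times$ satisfy $L_M=\tK(f_1^{1/p},\ldots,f_r^{1/p})$.
\end{lemma}

\begin{proof}
Choose a basis $c_1,\ldots,c_r$ of $M$ and write $\chi=\sum\psi_ic_i$. The characters $\psi_i\colon G\to\bZ/p$ are independent because $\chi$ is surjective. By Kummer theory and Hensel's lemma, they correspond to independent units $a_i$. We normalise these so that $(f,a_i)_\zeta$ has class $f\cup\delta\psi_i$ for all $f\in K^\times$, where $\delta$ is the coboundary map of
\begin{equation}\label{eq:bock}
0\to\bZ\xrightarrow{\ p\ }\bZ\to\bZ/p\to0 .
\end{equation}

By Hilbert's Theorem~90, $H^1(G,\cP)$ is the kernel of $\Br R\to\Br K$, which is zero. So $c_i$ lifts to some $D_i\in\cD^G$. Since $H^1(G,\tR^\times)=0$, we have $pD_i=\dv f_i$ with $f_i\in K^\times$. The $p$-th roots of the $f_i$ generate $L_M$.

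The elements $\dv f_i$, $D_i$, $c_i$ define a map from \eqref{eq:bock} to \eqref{eq:class}. So the coboundary of $\psi_ic_i$ is the image of $(f_i,a_i)_\zeta$ in $H^2(G,\cP)$. Hence $\beta-\sum(f_i,a_i)_\zeta$ vanishes in $H^2(G,\cP)$. It therefore comes from $H^2(G,\tR^\times)=\Br R=0$.
\end{proof}

\begin{proposition}\label{prop:split}
Suppose that the conclusion of Lemma~\ref{lem:symbol} holds. Then $\Lambda$ has global dimension two and $\beta$ has index $p^r$. If $r\leq1$, then $\Lambda$ is as in case (a), (b) or (d) of Theorem~\ref{thm:main}. The hypothesis $\Br\kappa=0$ is not needed for this implication.
\end{proposition}

\begin{proof}
Let $S$ be the integral closure of $R$ in $K(f_1^{1/p},\ldots,f_r^{1/p})$. It is $M$-graded, and $S\otimes_R\tR=S_M$. So $S$ is regular local with residue field $\kappa$. If some $g_C>1$, then by Theorem~\ref{thm:cover}(1) the reduced preimage of all such curves is a regular curve. Its ideal is graded and principal, and hence has a homogeneous generator. We may therefore choose homogeneous regular parameters $w,z$ of $S$ such that $g_\fp=1$ for all $\fp\neq R\cap zS$.

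Let $\sigma_i$ be the automorphism which multiplies $f_i^{1/p}$ by $\zeta$ and fixes the other roots. Form the crossed product
$$\Delta=S[t_1,\ldots,t_r;\sigma_1,\ldots,\sigma_r]/(t_1^p-a_1,\ldots,t_r^p-a_r),$$
in which the $t_i$ commute. It is a reflexive order in $\bigotimes_i(f_i,a_i)_\zeta$. The elements $w,z$ are normal, their $p$-th powers lie in $\fm$, and
$$\Delta/(w,z)=\kappa(a_1^{1/p},\ldots,a_r^{1/p})$$
is a field. By Theorem~\ref{thm:orders}, $\Lambda\simeq M_n(\Delta_d(z))$ has global dimension two. By Lemma~\ref{lem:free}, $K\Delta$ is a division ring, so $\beta$ has index $p^r$.

If $r=0$, we are in case (a). If $r=1$ and $\sigma_1$ fixes neither parameter, we are in case (d). Suppose that $r=1$ and $\sigma_1$ fixes one parameter. Call it $v$, call the other $x$, and put $u=x^p$. Then $S=R[x]=\bigoplus_{i<p}Rx^i$, so $\fm=(u,v)$ and we are in case (b).
\end{proof}

\begin{remark}
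These are the orders of \cite[\S\S3, 5]{CI24}, apart from the choice $z=x$ in (b), which makes no difference in degree $p$. Indeed, in case (d) the cover $S/R$ is \'etale away from the closed point. If $C$ is the image of $z=0$, its eigenspace decomposition is
$$S=\bigoplus_{l=0}^{p-1}\cO(-lC)z^{-l},$$
which is the form in which it appears in \cite[\S4]{CI24}. The Hirzebruch-Jung resolution of $R$ is the usual toric resolution attached to the invariant monomials in $w,z$ (see \cite[\S10]{KatoT}). We have had no need of it.
\end{remark}

\section{Terminal orders, twisted case}\label{sec:twisted}

In this section, we treat the remaining case, where $\tb=0$ and $[G:H]=2$, and then assemble the proof. Let $R_1=\tR^H$, an \'etale quadratic extension of $R$. Write $\fm_1$, $\kappa_1$, $K_1$ for its maximal ideal, residue field and fraction field, and $\tau$ for its involution. The only difficulty is that $\Br\kappa_1$ need not vanish.

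\begin{lemma}\label{lem:twisted}
The conclusion of Lemma~\ref{lem:symbol} holds over $R_1$.
\end{lemma}

\begin{proof}
We repeat the proof of that lemma with $H$ in place of $G$, choosing the basis so that $\tau c_i=\epsilon_ic_i$ with $\epsilon_i=\pm1$. The vanishing of $\Br R$ was used twice.

The first use was to lift $c_i$. The obstruction is now a $p$-torsion class $\alpha$ in the kernel of $\Br R_1\to\Br K_1$. Choose a resolution $Y$ of $\Spec R_1$ on which $\fm_1\cO_Y=\cO_Y(-Z)$ is invertible. This sheaf is globally generated, so its $H^1$ vanishes by (D3). Hence $H^0(\cO_Z)=\kappa_1$ and $H^1(\cO_Z)=0$. Adjunction gives $(K_Y+Z).Z=-2$, with degrees taken over $\kappa_1$. Thus $Y$ has a closed point of degree prime to $p$. By (B2), $\alpha$ vanishes on $Y$, and so at this point. Since $\Br R_1=\Br\kappa_1$, we get $\alpha=0$.

The second use was to show that
$$\eta=\beta_{K_1}-\sum(f_i,a_i)_\zeta,$$
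which comes from $H^2(H,\tR^\times)$, is zero. Replace $f_i$ by $(f_i\,\tau(f_i)^{\epsilon_i})^{(p+1)/2}$. This leaves the class $c_i$ of $\frac1p\dv f_i$ unchanged, and arranges that $\tau f_i=f_i^{\epsilon_i}$. Since $\chi|_H$ is equivariant, also $\tau\psi_i=\epsilon_i\psi_i$. Hence $\tau\eta=\eta$. The corestriction of $\eta$ comes from $H^2(G,\tR^\times)=0$, and restricting it back gives $2\eta=0$. As $p\eta=0$, we conclude that $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tb\neq0$, apply Proposition~\ref{prop:nonsplit}. If $\tb=0$ and $H=G$, apply Lemma~\ref{lem:symbol} and Proposition~\ref{prop:split}. Here $r\leq1$ if the index divides $p$, and also if $\kappa$ is finite, by Corollary~\ref{cor:M}.

Suppose finally that $\tb=0$ and $H\neq G$, so $\kappa$ is infinite. The order $\Lambda_1=\Lambda\otimes_RR_1$ is normal, as radicals commute with \'etale base change. The simple factors of $\Lambda_\fp/\rad\Lambda_\fp$ are matrix rings over division rings of $p$-power dimension over $\kappa(\fp)$, so they remain simple after a quadratic extension. Thus the numbers $g_\fp$ are unchanged. So are the $e_E$ and the index of $\beta$, because $p$ is odd. By Lemma~\ref{lem:twisted}, Proposition~\ref{prop:split} applies to $\Lambda_1$. This proves (3). It also proves (1), since global dimension is unchanged by the finite \'etale extension $R_1/R$.

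If moreover the index divides $p$, then $M\simeq\bZ/p$ and $\tau$ acts on it by $-1$. By Theorem~\ref{thm:cover}(2), the parameters of $S_M$ have degrees $c$ and $-c$ with $c\neq0$. So $S_M/\tR$ is unramified in codimension one, all $e_C$ equal $1$, and $M\leq\cC=\Cl\tR$. Hence $R$ is a twisted $A_{p-1}$ singularity, which is the case excluded in (2).
\end{proof}

\section{Appendix}

We show that twisted singularities must be excluded from Theorem~\ref{thm:main}(2), for every odd prime $p$.

Let $\kappa_1=\bC(a)$ be a rational function field and let $S=\kappa_1[[w,z]]$. Define $\sigma$ by $\sigma w=\zeta w$ and $\sigma z=\zeta^{-1}z$. Put $R_1=S^\sigma$ and $\Delta=(S,a)$. The assignments
$$a\mapsto a^{-1},\qquad w\mapsto z,\qquad z\mapsto w,\qquad t\mapsto t^{-1}$$
respect the relations, so they define a $\bC$-algebra automorphism $\tau$ of $\Delta$ of order two. Let $R=R_1^\tau$ and $\Lambda=\Delta^\tau$. The residue field of $R$ is $\kappa=\bC(a+a^{-1})$, which has trivial Brauer group by Tsen's theorem. By Galois descent, $\Lambda\otimes_RR_1=\Delta$. So $\Lambda$ is a reflexive order of degree $p$ which is Azumaya away from the closed point. In particular, it is normal and $B=0$.

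It suffices to check the terminal condition over $R_1$, which is an $A_{p-1}$ singularity. The exceptional divisors with log discrepancy at most $1$ are the curves $E_1,\ldots,E_{p-1}$ of the minimal resolution. They are projective lines over $\kappa_1$, and have log discrepancy exactly $1$. The function $w^p$ vanishes to order $i$ along $E_i$. So the class $(w^p,a)_\zeta$ of $\Delta$ has non-trivial residue $a^{\pm i}$ there. Hence $\Lambda$ is terminal.

However, $\Lambda/\rad\Lambda=\bC(t+t^{-1})$ is not a Galois extension of $\kappa=\bC(t^p+t^{-p})$. For each order listed in Theorem~\ref{thm:main}(2), or constructed in \cite{CI24}, the quotient by the radical is a product of matrix rings over cyclic extensions of $\kappa$. So $\Lambda$ is not among them.

\end{document}
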